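\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title[The centralizer theorem for partially commutative Lie algebras]
{A short proof of the centralizer theorem\\ for partially commutative Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short self-contained proof of Poroshenko's description of
centralizers in partially commutative Lie algebras over an arbitrary
integral domain. The proof uses no linear basis of these algebras or of
free Lie algebras.
\end{abstract}
\maketitle

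\section{Introduction}

Let $R$ be an integral domain and let $G=\langle X,E\rangle$ be a simple
graph. We write $(g,h)$ for the product in a Lie algebra. The
\emph{partially commutative Lie algebra} with \emph{defining graph} $G$ is
the Lie $R$-algebra
$$\LL(X;G)=\bigl\langle X \bigm| (x,y)=0 \text{ for } \{x,y\}\in E\bigr\rangle .$$
For $E=\varnothing$ this is the free Lie algebra $\LL(X)$.

The same presentation makes sense for monoids, groups and associative
algebras; see \cite{DK93} and the survey \cite{PT21}. In the group case
centralizers were determined by Servatius \cite{Se89}. For Lie algebras,
Duchamp and Krob \cite{DK92,DK93} extended Lazard's elimination of generators
to $\LL(X;G)$ and used it to construct bases. Poroshenko \cite{Po11} found an
explicit basis by the Gr\"obner--Shirshov method. In \cite{Po12} he applied
it to describe the centralizer of an arbitrary element $g$ in terms of the
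connected components of the non-commutation graph on the letters of $g$. His
proof, the only one we know of, treats homogeneous elements by computing with
partially commutative Lyndon--Shirshov words. It then reaches arbitrary
elements through a case analysis four levels deep.

Our purpose is to prove the same theorem without the basis and without the
case analysis. Two observations make this possible. First, if homogeneous
elements $u$ and $v$ involve non-adjacent letters $x$ and $y$ respectively,
then both lie in the ideal generated by $x$ and $y$, and this ideal is a free
Lie algebra. This replaces the computations with words. Second, if two
arbitrary elements commute, then a letter occurring in only one of them is
adjacent to every letter of the other. This replaces the case analysis: once
a single letter has been cancelled, connectedness does the rest.

The other ingredients are known, and we prove all of them.
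Lemma~\ref{elim} is the elimination theorem of Duchamp and Krob, and the proof
by derivations is theirs (see also \cite[Section~4.2]{DL02}, and
\cite[Ch.~II, \S2.9]{Bo} for Lazard's original case). Theorem~\ref{free} is a
classical consequence of the Shirshov--Witt theorem \cite{Sh53,Wi56}. We obtain
it directly by repeated elimination, a device that goes back to \cite{Sh53}.
Ordering the multidegrees so as to favour chosen letters, and cancelling
leading components, are techniques taken from \cite{Po12}. The statement of
Lemma~\ref{homog} is also found there (Lemmas~5.2 and~5.3 of the arXiv version).

Section~\ref{prelim} fixes the notation, and Section~\ref{ideals} deals with
elimination. Free Lie algebras are treated in Section~\ref{freecase}. The main
result, Theorem~\ref{main}, is proved in Section~\ref{general}.

\section{Preliminaries}\label{prelim}

Throughout, $L=\LL(X;G)$ and $C(g)=\{h\in L\mid (g,h)=0\}$. Elements of $X$
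are called \emph{letters}. The set $X$ is allowed to be infinite.

We write $x\leftrightarrow y$ if $\{x,y\}\in E$. For $Y,Z\subseteq X$, the
notation $Y\leftrightarrow Z$ means that $y\leftrightarrow z$ for all $y\in Y$
and $z\in Z$, and $x\leftrightarrow Z$ means $\{x\}\leftrightarrow Z$. The sign
$\nleftrightarrow$ denotes the negation; note that $x\nleftrightarrow x$. A set
of letters is \emph{independent} if no two of them are adjacent. By
$\overline{G}(Y)$ we denote the graph on $Y$ in which distinct letters are
joined exactly when they are not adjacent in $G$.

The \emph{multidegree} of a Lie monomial records how many times each letter
occurs in it, and its \emph{length} is the total number of occurrences. The
defining relations are monomials, so $L$ is graded by multidegree. A
\emph{homogeneous} element is a nonzero linear combination of monomials of one
multidegree. Every $g\in L$ is uniquely a sum of homogeneous elements of
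distinct multidegrees, its \emph{components}. We denote by $\supp(g)$ the set
of letters occurring in these components. For $g\ne0$, the \emph{length}
$\ell(g)$ is the greatest length of a component.

The relations have length $2$, so $\alpha x\ne0$ for $x\in X$ and
$0\ne\alpha\in R$. Since $(x,x)=0$, a homogeneous element of length at least
$2$ involves at least two letters. Hence, for $n\geqslant2$,
\begin{equation}\label{drop}
\text{a homogeneous element of length $\leqslant n$ has degree $<n$ in each letter.}
\end{equation}

For $Y\subseteq X$, let $L_Y$ be the subalgebra and $I_Y$ the ideal generated
by $Y$. Then $L_Y=\{g\mid\supp(g)\subseteq Y\}$, and $I_Y$ contains every
homogeneous element whose support meets $Y$. Since centralizers are subalgebras,
\begin{equation}\label{join}
Y\leftrightarrow Z\quad\text{implies}\quad (L_Y,L_Z)=0
\quad\text{and}\quad L_{Y\cup Z}=L_Y\oplus L_Z .
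\end{equation}

Given a linear order on $X$, we compare two multidegrees by their entries at
the greatest letter where they differ. This is a linear order compatible with
addition. For $g\ne0$, let $\widehat g$ be the component of $g$ of greatest
multidegree. By the definition of the order,
\begin{equation}\label{top}
\text{the greatest letter of $\supp(g)$ belongs to $\supp(\widehat g)$.}
\end{equation}
In the expansion of $(g,h)$ by components, all terms other than
$(\widehat g,\widehat h)$ lie in smaller multidegrees. So, for nonzero $g$
and $h$,
\begin{equation}\label{lead}
(g,h)=0\quad\text{implies}\quad(\widehat g,\widehat h)=0 .
\end{equation}

\begin{definition}
We call $g,h\in L$ \emph{proportional}, and write $g\backsim h$, if
$\lambda g=\mu h$ for some $\lambda,\mu\in R$ that are not both zero.
\end{definition}

\section{Ideals generated by independent sets}\label{ideals}

\begin{lemma}\label{elim}
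If $Y\subseteq X$ is independent, then $I_Y$ is a free Lie algebra. It is
freely generated by a set of monomials each having total degree $1$ in the
letters of $Y$. In particular, the length of a homogeneous $u\in I_Y$ with
respect to these free generators is the total degree of $u$ in the letters
of $Y$.
\end{lemma}

\begin{proof}
Put $Z=X\setminus Y$. Let $M$ be the monoid with generators $Z$ and relations
$zz'=z'z$ for $z\leftrightarrow z'$. It acts on $L$ by $z\cdot g=(z,g)$, since
$\ad z$ and $\ad z'$ commute for $z\leftrightarrow z'$.

Let $F$ be the Lie algebra with generators $t_{w,y}$ ($w\in M$, $y\in Y$) and
relations
$$t_{wz,y}=0\qquad(w\in M,\ z\in Z,\ y\in Y,\ z\leftrightarrow y).$$
These relations merely delete some generators, so $F$ is free on the remaining
ones. The elements $w\cdot y\in I_Y$ satisfy the same relations, so there is a
homomorphism $\psi\colon F\to I_Y$ with $\psi(t_{w,y})=w\cdot y$. It suffices to
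show that $\psi$ is bijective.

The subalgebra $\psi(F)$ contains $Y$. It is stable under $\ad z$ for each
$z\in Z$, because its generating set $\{w\cdot y\}$ is. Hence it is an ideal of
$L$, and $\psi$ is surjective.

For $z\in Z$ define a derivation $D_z$ of $F$ by $D_z(t_{w,y})=t_{zw,y}$. This
is consistent: a derivation may be prescribed arbitrarily on free generators,
and if $t_{w,y}$ is deleted, then so is $t_{zw,y}$. Map $X$ to the semidirect
sum $F\rtimes\Der F$ by
$$y\mapsto t_{1,y}\quad(y\in Y),\qquad z\mapsto D_z\quad(z\in Z).$$
This map respects the relations of $L$. Indeed, for $z\leftrightarrow z'$ the
derivation $(D_z,D_{z'})$ kills all generators of $F$; for $z\leftrightarrow y$
we have $(D_z,t_{1,y})=t_{z,y}=0$; and there are no edges inside $Y$. We obtain
a homomorphism $\varphi\colon L\to F\rtimes\Der F$ with
$\varphi(w\cdot y)=t_{w,y}$. Thus $\varphi\psi$ is the identity on $F$, and
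$\psi$ is injective.
\end{proof}

\begin{corollary}\label{torsion}
The $R$-module $L$ is torsion-free.
\end{corollary}

\begin{proof}
Otherwise choose, among all partially commutative Lie $R$-algebras, a nonzero
torsion element $u$ of least length. Passing to a component, we may assume that
$u$ is homogeneous. Its length is at least $2$, since $Rx\cong R$ for $x\in X$.
Take $x\in\supp(u)$. By Lemma~\ref{elim} and \eqref{drop}, $u$ is a torsion
element of smaller length in the free Lie algebra $I_{\{x\}}$, a contradiction.
\end{proof}

Consequently, if $g$ and $h$ are nonzero and proportional, then both
coefficients in $\lambda g=\mu h$ are nonzero, and the components of $g$ and $h$
have the same multidegrees. In particular, $\supp(g)=\supp(h)$.

\section{Centralizers in free Lie algebras}\label{freecase}

We start with a cancellation lemma that holds for every defining graph.

\begin{lemma}\label{cancel}
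Fix a linear order on $X$, and let $g,h\in L$, $g\ne0$. There is an element
$f=\mu h-\lambda g$, with $\lambda,\mu\in R$ and $\mu\ne0$, such that either
$f=0$ or $\widehat f$ is not proportional to $\widehat g$.
\end{lemma}

\begin{proof}
We can take $f=h$ unless $h\ne0$ and $\lambda\widehat g=\mu\widehat h$ with
$\lambda,\mu\ne0$. In that case every component of $f=\mu h-\lambda g$ has
smaller multidegree than $\widehat g$, and so is not proportional to
$\widehat g$.
\end{proof}

\begin{theorem}\label{free}
Commuting elements of a free Lie $R$-algebra are proportional.
\end{theorem}

\begin{proof}
Suppose not. Among all free Lie $R$-algebras choose a commuting
non-proportional pair $g,h\in\LL(X)$ with $n=\max\{\ell(g),\ell(h)\}$ least.
Order $X$ and take $f$ from Lemma~\ref{cancel}. Then $f\ne0$ and $(g,f)=0$. By
\eqref{lead}, $u=\widehat g$ and $v=\widehat f$ are commuting non-proportional
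homogeneous elements of length at most $n$.

If $n=1$, then $u=\alpha x$ and $v=\beta y$ with $\alpha\beta\neq0$ and distinct
letters $x,y$. Such elements do not commute, as one sees by sending $x$ and $y$
to the matrix units $e_{12}$ and $e_{21}$.

So $n\geqslant2$. Choose a set $Y$ meeting each of $\supp(u)$ and $\supp(v)$ in
exactly one letter: take a common letter if there is one, and one letter from
each support otherwise. By Lemma~\ref{elim} and \eqref{drop}, $u$ and $v$ have
length less than $n$ in the free Lie algebra $I_Y$. This contradicts the choice
of $n$.
\end{proof}

\section{The general case}\label{general}

\begin{lemma}\label{homog}
If $u,v\in L$ are homogeneous, $(u,v)=0$ and
$\supp(u)\nleftrightarrow\supp(v)$, then $u\backsim v$.
\end{lemma}

\begin{proof}
Choose $x\in\supp(u)$ and $y\in\supp(v)$ with $x\nleftrightarrow y$, possibly
$x=y$. Then $u$ and $v$ lie in $I_{\{x,y\}}$, which is free by
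Lemma~\ref{elim}. Apply Theorem~\ref{free}.
\end{proof}

\begin{lemma}\label{key}
Let $g,h\in L$, $(g,h)=0$ and $x\in\supp(g)$.
\begin{enumerate}
\item[(a)] If $x\notin\supp(h)$, then $x\leftrightarrow\supp(h)$.
\item[(b)] There are $\lambda,\mu\in R$ with $\mu\ne0$ and
$x\notin\supp(\mu h-\lambda g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $y\in\supp(h)$ and $x\nleftrightarrow y$. Order $X$ so that $x$
is the greatest letter and $y$ the next. By \eqref{top},
$x\in\supp(\widehat g)$ and $y\in\supp(\widehat h)$. By \eqref{lead} and
Lemma~\ref{homog}, $\widehat g\backsim\widehat h$. Hence
$x\in\supp(\widehat h)\subseteq\supp(h)$, a contradiction.

(b) Order $X$ so that $x$ is the greatest letter, and take $f=\mu h-\lambda g$
from Lemma~\ref{cancel}. Then $(g,f)=0$. If $x\in\supp(f)$, then $x$ occurs in
both $\widehat g$ and $\widehat f$ by \eqref{top}. So
$\widehat g\backsim\widehat f$ by \eqref{lead} and Lemma~\ref{homog}, contrary
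to the choice of $f$.
\end{proof}

We are ready to prove the main theorem of \cite{Po12}.

\begin{theorem}\label{main}
Let $g\in\LL(X;G)$, and let $S_1,\dots,S_p$ be the vertex sets of the connected
components of $\overline{G}(\supp(g))$. Then $g=\sum_{i=1}^p g_i$ for unique
elements $g_i$ with $\supp(g_i)=S_i$, and $C(g)$ is the set of all elements
$$h=\sum_{i=1}^p h_i+h',\qquad\text{where } h_i\backsim g_i\ (i=1,\dots,p)
\text{ and } \supp(h')\leftrightarrow\supp(g).$$
\end{theorem}

\begin{proof}
Put $S=\supp(g)$ and $N=\{x\in X\mid x\leftrightarrow S\}$. We have
$S_i\leftrightarrow S_j$ for $i\ne j$, and $S\leftrightarrow N$. So
\eqref{join} gives direct sums of Lie algebras
\begin{equation}\label{sum}
L_S=L_{S_1}\oplus\dots\oplus L_{S_p},\qquad L_{S\cup N}=L_S\oplus L_N .
\end{equation}
Thus $g=\sum g_i$ for unique $g_i\in L_{S_i}$. The supports of the $g_i$ cover
$S$, so $\supp(g_i)=S_i$.

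By \eqref{sum}, $g$ commutes with $L_N$ and with each $g_i$. If
$h_i\backsim g_i$, then $\mu h_i=\lambda g_i$ with $\mu\ne0$, because $g_i\ne0$
and $L$ is torsion-free. Then $\mu(g,h_i)=0$, and so $(g,h_i)=0$. Hence all
elements of the stated form lie in $C(g)$.

Conversely, let $(g,h)=0$. Lemma~\ref{key}(a), with $g$ and $h$ interchanged,
shows that $\supp(h)\subseteq S\cup N$. By \eqref{sum}, $h=\sum h_i+h'$ with
$h_i\in L_{S_i}$ and $h'\in L_N$, and $(g_i,h_i)=0$ for every $i$.

Fix $i$. Lemma~\ref{key}(b), applied to $g_i$, $h_i$ and any $x\in S_i$, gives
an element $f=\mu h_i-\lambda g_i$ with $\mu\ne0$ whose support $A$ is a proper
subset of $S_i$. Since $(g_i,f)=0$, Lemma~\ref{key}(a) gives
$(S_i\setminus A)\leftrightarrow A$. In other words, no edge of the connected
graph $\overline{G}(S_i)$ joins $A$ to its nonempty complement. Therefore
$A=\varnothing$, that is, $f=0$ and $h_i\backsim g_i$.
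\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3},
Hermann, Paris, 1972.

\bibitem{DK92} G.~Duchamp, D.~Krob, \emph{The free partially commutative Lie
algebra: bases and ranks}, Adv. Math. \textbf{95} (1992), 92--126.

\bibitem{DK93} G.~Duchamp, D.~Krob, \emph{Free partially commutative
structures}, J.~Algebra \textbf{156} (1993), 318--361.

\bibitem{DL02} G.~Duchamp, J.-G.~Luque, \emph{Transitive factorizations of free
partially commutative monoids and Lie algebras}, arXiv:math/0607420.

\bibitem{Po11} E.\,N.~Poroshenko, \emph{Bases for partially commutative Lie
algebras}, Algebra and Logic \textbf{50} (2011), 405--417.

\bibitem{Po12} E.\,N.~Poroshenko, \emph{Centralizers in partially commutative
Lie algebras}, Algebra and Logic \textbf{51} (2012), 351--371; arXiv:1205.6627.

\bibitem{PT21} E.\,N.~Poroshenko, E.\,I.~Timoshenko, \emph{Partially commutative
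groups and Lie algebras}, Sib. \`Elektron. Mat. Izv. \textbf{18} (2021),
668--693.

\bibitem{Se89} H.~Servatius, \emph{Automorphisms of graph groups}, J.~Algebra
\textbf{126} (1989), 34--60.

\bibitem{Sh53} A.\,I.~Shirshov, \emph{Subalgebras of free Lie algebras}, Mat.
Sb. \textbf{33} (1953), 441--452 (in Russian).

\bibitem{Wi56} E.~Witt, \emph{Die Unterringe der freien Lieschen Ringe},
Math.~Z. \textbf{64} (1956), 195--216.

\end{thebibliography}
\end{document}
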